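\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\cF{{\mathcal F}}
\def\tV{{\widetilde{V}}}

\begin{document}

\title[Rumely's Robin formula]
{A short proof of Rumely's Robin formula for the transfinite diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

This note gives a short proof of Rumely's extension to $\CC^N$ of the
one-variable identity
\begin{equation*}
d_\infty(E) \ = \ e^{-V(E)}
\end{equation*}
between the transfinite diameter and the Robin constant
(\cite{Ru}, Theorem 0.1).

We obtain it from a single inequality for Vandermonde determinants, which
comes from Cramer's rule and B\'ezout's theorem applied to random
hypersurfaces.

\vskip .1 in
We begin with the two sides of the formula. Let $E \subset \CC^N$ be compact.
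There are $q = q_n = \binom{n+N}{N}$ monomials $e_1, \ldots, e_q$ of degree at
most $n$ in $N$ variables, and their degrees add up to
$T_n = \frac{N}{N+1} nq$. Set
\begin{equation*}
Q_n(y_1, \ldots, y_q) = \det(e_j(y_i)), \qquad
d_n(E) = \max_{y_1, \ldots, y_q \in E} |Q_n(y_1,\ldots,y_q)|^{1/T_n} \ .
\end{equation*}
The Fekete-Leja transfinite diameter is $d_\infty(E) = \lim d_n(E)$.
Zaharjuta (\cite{Za}) proved that the limit exists; we will not need to know
this in advance.

Suppose that $E$ is not pluripolar, and let $G^*(z,E)$ be the upper
semicontinuous regularization of
\begin{equation*}
G(z,E) \ = \ \sup \Big\{ \frac{1}{m} \log|f(z)| \ : \
   m \ge 1, \ \deg f \le m, \ \max_E |f| \le 1 \Big\} \ ,
\end{equation*}
where $f$ runs over polynomials. Then $G^*(z,E)$ is plurisubharmonic (psh)
and differs from $\log^+\|z\|$ by a bounded function (\cite{Kl}, Chapter 5).
View $\CC^N$ as the chart $Z_0 \ne 0$ of $\PP^N$, with $z_k = Z_k/Z_0$. For
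$0 \le k \le N$, the function $G^*(z,E) - \log|Z_k/Z_0|$ has a unique psh
extension $g_k(z,E)$ to the chart $Z_k \ne 0$. Let $\omega$ be the current on
$\PP^N$ which equals $dd^c g_k$ on that chart. Here
$dd^c = \frac{i}{\pi}\partial\overline{\partial}$, so that $\omega$ has the
normalization required in \cite{Ru}, that of the Poincar\'e-Lelong formula.
Put
\begin{equation*}
Y_k = \{Z_0 = \cdots = Z_{k-1} = 0\}, \qquad
U_k = Y_k \cap \{Z_k \ne 0\} \cong \CC^{N-k} \ ,
\end{equation*}
with $Y_0 = \PP^N$. Rumely's {\it iterated Robin constant} is
\begin{equation*}
\tV(E) \ = \ \frac{1}{N} \sum_{k=1}^N \int_{U_k} g_k(z,E) \, \omega^{N-k} \ .
\end{equation*}
Products of currents on $Y_k$ are the Bedford-Taylor products of the
restricted potentials, and an integral over the point $Y_N$ is a value at
that point.

\begin{theorem}[Rumely] \label{Main}
For every non-pluripolar compact set $E \subset \CC^N$, the numbers $d_n(E)$
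converge to $e^{-\tV(E)}$.
\end{theorem}

Rumely deduced this from the expression of Chinburg, Lau and Rumely
(\cite{CLR}) for the sectional capacity as a limit of arithmetic intersection
numbers. DeMarco and Rumely (\cite{DR}, \S2) asked for a complex-analytic
proof, and Berman and Boucksom found one (\cite{BB}; see \cite{Le} for an
exposition in $\CC^N$). Their proof, including the shorter variant for ample
line bundles sketched in (\cite{BB}, \S4), compares sup norms with $L^2$
norms and rests on the asymptotics of Bergman kernels.

From \cite{BB} we keep the plan of varying a weight along a segment and
recognizing the Monge-Amp\`ere energy (see also \cite{Do}). The new step is
Proposition \ref{Key}, which takes the place of the $L^2$ theory. Its proof
uses the interpolation lattices of Chung and Yao (\cite{CY}), with random
hypersurfaces instead of hyperplanes. No Bergman kernel, Bernstein-Markov
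measure, regularization theorem, or differentiability theorem for envelopes
is needed.

\vskip .1 in
The proof is best carried out in homogeneous coordinates. A {\it weight} is a
real function $\phi$ on $\CC^{N+1} \backslash \{0\}$ such that
$\phi - \log\|Z\|$ descends to a bounded Borel function on $\PP^N$. If $P$ is
a form (a homogeneous polynomial) of degree $n$, then
$|P|_\phi = |P| e^{-n\phi}$ is a function on $\PP^N$. Homogenize $Q_n$ to
degree $n$ in each of its $q$ arguments, write
$|Q_n|_\phi(y) = |Q_n(y)| \prod_i e^{-n\phi(y_i)}$, and put
\begin{equation*}
W_n(\phi) \ = \ \sup_{y \in (\PP^N)^q} |Q_n|_\phi(y) \ , \qquad
L_n(\phi) \ = \ -\frac{1}{nq} \log W_n(\phi) \ .
\end{equation*}
The number $L_n(\phi)$ is finite, increases with $\phi$, and satisfies
$L_n(\phi + c) = L_n(\phi) + c$ for constants $c$.

A psh weight $\phi$ defines a positive current $\omega_\phi$ on $\PP^N$,
equal to $dd^c(\phi - \log|Z_k|)$ where $Z_k \ne 0$. Call $\phi$
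{\it algebraic} if
\begin{equation*}
\phi \ = \ \frac{1}{m} \log \|S\| \ , \qquad S = (S_1, \ldots, S_M) \ ,
\end{equation*}
where the $S_a$ are forms of degree $m \ge 1$ with no common zero in $\PP^N$
and the norm is Euclidean. (These are the Fubini-Study metrics of \cite{BE}.)
Algebraic weights are smooth and psh, and $\omega_\phi^N$ is a probability
measure.

Our first lemma is the Steinitz exchange lemma, with an estimate.

\begin{lemma} \label{Exchange}
Let $\psi \le \phi$ be weights. Let $x_1, \ldots, x_p \in \PP^N$, and let
$P_1, \ldots, P_p$ be forms of degree $n$ such that $|P_i|_\phi \le 1$ on
$\PP^N$ and $P_i(x_j) = 0$ for $j < i$. Then
\begin{equation*}
W_n(\psi) \ \ge \ W_n(\phi) \prod_{i=1}^p \frac{|P_i|_\psi(x_i)}{q} \ .
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $P_i(x_i) \ne 0$ for all $i$. Take any
$y = (y_1, \ldots, y_q)$ with $Q_n(y) \ne 0$, and let $y[k,x]$ be the result
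of replacing $y_k$ by $x$. For each form $P$ of degree $n$, Cramer's rule
gives
\begin{equation*}
Q_n(y) P(x) \ = \ \sum_{k=1}^q P(y_k) \, Q_n(y[k,x]) \ .
\end{equation*}
So if $|P|_\phi \le 1$ and $P(x) \ne 0$, there is a $k$ with
\begin{equation*}
P(y_k) \ne 0 \qquad \text{and} \qquad
|Q_n|_\phi(y[k,x]) \ \ge \ |Q_n|_\phi(y) \, \frac{|P|_\phi(x)}{q} \ .
\end{equation*}
Make such a replacement with $(P_1,x_1), \ldots, (P_p,x_p)$ in turn. Since
$P_i(x_j) = 0$ for $j < i$, a point once inserted is never removed. We end
with a $q$-tuple $y'$ which contains $x_1, \ldots, x_p$ in distinct places and
satisfies $|Q_n|_\phi(y') \ge |Q_n|_\phi(y) \prod_i (|P_i|_\phi(x_i)/q)$.
Changing $\phi$ to $\psi$ multiplies the left side by
\begin{equation*}
\prod_{k=1}^q e^{n(\phi-\psi)(y_k')} \ \ge \
\prod_{i=1}^p e^{n(\phi-\psi)(x_i)} \ .
\end{equation*}
Thus $W_n(\psi) \ge |Q_n|_\phi(y) \prod_i (|P_i|_\psi(x_i)/q)$. Now take the
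supremum over $y$.
\end{proof}

Chance will supply the points and the forms. Let $\phi = \frac1m \log\|S\|$ be
algebraic, and let $f = \sum c_a S_a$, where $c$ is uniformly distributed on
the unit sphere of $\CC^M$. Then $|f|_\phi \le 1$. By unitary invariance,
$|f|_\phi(x)$ has the same law as $|c_1|$ for every $x$, so
\begin{equation} \label{Mean}
\EE \log|f|_\phi(x) \ = \ -\kappa \ , \qquad
\kappa = \frac12 \Big(1 + \frac12 + \cdots + \frac{1}{M-1}\Big) \ .
\end{equation}
For a given $\phi$, we can choose $S$ so that $\kappa/m$ is as small as we
like. Indeed, by the multinomial theorem $\|S\|^{2k}$ is a sum of at most
$(k+1)^M$ squared moduli of forms of degree $km$. For these forms the ratio in
question is $O((\log k)/k)$.

Let $f_1, \ldots, f_N$ be independent copies of $f$. By the theorems of
Bertini and B\'ezout, their zero sets almost surely meet transversely in a set
$X$ of $d = m^N$ points. Crofton's formula says that for each bounded Borel
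function $u$,
\begin{equation} \label{Crofton}
\EE \sum_{x \in X} u(x) \ = \ d \int_{\PP^N} u \, \omega_\phi^N \ .
\end{equation}
We recall the standard argument (compare \cite{SZ}). If $Y \subset \PP^N$ is a
smooth subvariety of dimension $k \ge 1$ and $\alpha$ is a smooth
$(k-1,k-1)$-form, the Poincar\'e-Lelong formula gives, almost surely,
\begin{equation*}
\int_{Y \cap \{f=0\}} \alpha \ = \ m \int_Y \alpha \wedge \omega_\phi
   \ + \ \int_Y \log|f|_\phi \ dd^c \alpha \ .
\end{equation*}
By (\ref{Mean}), the last term has expectation $-\kappa \int_Y dd^c\alpha = 0$.
Using this for $f_N, \ldots, f_1$ in succession proves (\ref{Crofton}) for
smooth $u$. That suffices, since both sides are integrals of $u$ against finite
measures.

\begin{proposition} \label{Key}
If $\phi$ is an algebraic weight and $\psi$ is any weight, then
\begin{equation*}
\limsup_{n \to \infty} \big( L_n(\psi) - L_n(\phi) \big)
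   \ \le \ \int_{\PP^N} (\psi - \phi) \, \omega_\phi^N \ .
\end{equation*}
\end{proposition}

\begin{proof}
Adding a constant to $\psi$ changes both sides equally, so assume that
$u = \psi - \phi \le 0$. Fix $S$, and let $m$, $\kappa$, $d$ be as above. For
large $n$, write $n = sm + t$ with integers $s$ and $d \le t < d+m$. Draw
independent copies $f_1, \ldots, f_{s+N}$ of $f$. For each $N$-element subset
$I$ of $\{1, \ldots, s+N\}$, let $X_I$ be the set of common zeros of the $f_i$
with $i \in I$. The essential count is
\begin{equation} \label{Count}
d \binom{s+N}{N} \ \sim \ \frac{n^N}{N!} \ \sim \ q
   \qquad (n \to \infty) \ .
\end{equation}

Call $I$ {\it good} if $X_I$ consists of $d$ points at mutual chordal distance
at least $1/n$. The law of $X_I$ is that of $X$, whatever $n$ is, so the
probability that $I$ is good tends to $1$.

For $I$ good and $x \in X_I$, there is a form $b_x$ of degree $t$ with
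\begin{equation*}
|b_x|_\phi \le 1 \ , \qquad b_x = 0 \ \text{ on } X_I \backslash \{x\} \ ,
\qquad |b_x|_\phi(x) \ge C^{-1} n^{-d} \ ,
\end{equation*}
where $C$ depends only on $S$. To construct it, represent $x$ by a unit vector.
For each of the other $d-1$ points of $X_I$, choose a linear form of norm $1$
which vanishes at that point and has modulus at least $1/n$ at $x$. Multiply
these forms together with $\langle Z,x \rangle^{t-d+1}$ and the constant
$e^{-At}$, where $A = \sup |\phi - \log\|Z\||$. Then $C = e^{2A(d+m)}$ will do.

Now put
\begin{equation*}
P_{I,x} \ = \ b_x \prod_{i \notin I} f_i \ .
\end{equation*}
This form has degree $n$, and $|P_{I,x}|_\phi \le 1$. It vanishes on
$X_I \backslash \{x\}$. It also vanishes on $X_J$ for every $J \ne I$, because
$J$ contains some $i \notin I$. Lemma \ref{Exchange} therefore applies to the
pairs $(I,x)$, listed in any order. Taking logarithms, we find that
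$nq \, (L_n(\psi) - L_n(\phi))$ is at most
\begin{equation*}
\sum_{I \text{ good}} \ \sum_{x \in X_I}
   \Big( n u(x) - \sum_{i \notin I} \log|f_i|_\phi(x) + \log(Cqn^d) \Big) \ .
\end{equation*}

Take expectations. The $s$ forms $f_i$ with $i \notin I$ are independent of
$X_I$, so (\ref{Mean}) applies to each of them, and $s \le n/m$. Hence, for any
one $I$,
\begin{multline*}
L_n(\psi) - L_n(\phi) \\
\le \ \frac{d}{q} \binom{s+N}{N}
   \bigg( \frac1d \, \EE \Big[ \mathbf{1}_{I \text{ good}}
        \sum_{x \in X_I} u(x) \Big]
   + \frac{\kappa}{m} + \frac{\log(Cqn^d)}{n} \bigg) \ .
\end{multline*}
By (\ref{Crofton}) and (\ref{Count}), the right side tends to
$\int u \, \omega_\phi^N + \kappa/m$. Since $\kappa/m$ can be made arbitrarily
small, the proposition follows.
\end{proof}

\vskip .1 in
We turn to the other side of Rumely's formula. A product of $N$ currents
$\omega_\phi$, attached to possibly different psh weights, is a probability
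measure. It does not charge pluripolar sets, and it integrates
$\log(|Z_0|/\|Z\|)$ (\cite{BT1}; \cite{De}, Chapter III, \S3). Beyond this we
use three standard results of Bedford and Taylor, none of which involves
determinants or polynomials of high degree.

\vskip .05 in
(a) {\it Monotone convergence} (\cite{BT1}, Theorem 7.4). If psh weights
$\phi_j$ increase almost everywhere to a psh weight $\psi$, then
\begin{equation*}
\int_{\PP^N} (\psi - \phi_j) \, \omega_\psi^a \wedge \omega_{\phi_j}^{N-a}
   \ \to \ 0 \qquad (0 \le a \le N) \ .
\end{equation*}

(b) {\it The equilibrium measure} (\cite{BT1}, \S\S7 and 9). For $E$ compact
and non-pluripolar, $G^*(z,E) = 0$ almost everywhere with respect to
$(dd^c G^*(z,E))^N$.

\vskip .05 in
(c) {\it Green's formula} (\cite{BT2}, Theorem 5.5). If $\phi$ and $\psi$ are
psh weights and $T$ is a product of $N-1$ currents attached to psh weights,
then
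\begin{equation*}
\int_{U_0} \big( (\psi - \log|Z_0|) \, \omega_\phi
        - (\phi - \log|Z_0|) \, \omega_\psi \big) \wedge T
   \ = \ \int_{Y_1} (\psi - \phi) \, T \ .
\end{equation*}
For smooth weights, (c) is just the Poincar\'e-Lelong formula. In \cite{BT2}
it is written in terms of the Robin function
$\limsup_{\lambda \to \infty} (\phi(1,\lambda z) - \log|\lambda|)$, which
equals $\phi(0,z)$ because $\zeta \mapsto \phi(\zeta,z)$ is subharmonic.

\vskip .05 in
For a psh weight $\phi$, define
\begin{equation*}
R_k(\phi) = \int_{U_k} (\phi - \log|Z_k|) \, \omega_\phi^{N-k} \ , \qquad
R(\phi) = \frac{1}{N+1} \sum_{k=0}^N R_k(\phi) \ .
\end{equation*}
The next lemma identifies $R$ with the Monge-Amp\`ere energy. It is known
(compare \cite{DR}, \S3, and the recursion formula in \cite{BB}), and we
include the computation.

\begin{lemma} \label{Energy}
For psh weights $\phi$ and $\psi$,
\begin{equation*}
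R(\psi) - R(\phi) \ = \ \frac{1}{N+1} \sum_{a=0}^N
   \int_{\PP^N} (\psi - \phi) \, \omega_\psi^a \wedge \omega_\phi^{N-a} \ .
\end{equation*}
\end{lemma}

\begin{proof}
Put $u = \psi - \phi$ and
$A_k = \sum_{a=0}^{N-k} \int_{Y_k} u \, \omega_\psi^a \wedge
\omega_\phi^{N-k-a}$, with $A_{N+1} = 0$. It is enough to show that
$R_k(\psi) - R_k(\phi) = A_k - A_{k+1}$. This is clear for $k = N$. For $k < N$
it is the case $k=0$ applied to the projective space $Y_k$, so we treat only
that case.

Let $g = \phi - \log|Z_0|$ and
$T = \sum_{a=0}^{N-1} \omega_\psi^a \wedge \omega_\phi^{N-1-a}$. Then
$(\omega_\psi - \omega_\phi) \wedge T = \omega_\psi^N - \omega_\phi^N$, and (c)
becomes
\begin{align*}
A_1 \ &= \ \int_{U_0} u \, \omega_\phi \wedge T
          - \int_{U_0} g \, (\omega_\psi^N - \omega_\phi^N) \\
      &= \ A_0 - \int_{U_0} (g+u) \, \omega_\psi^N
          + \int_{U_0} g \, \omega_\phi^N
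       \ = \ A_0 - R_0(\psi) + R_0(\phi) \ . \qedhere
\end{align*}
\end{proof}

\vskip .1 in
\noindent{\bf Proof of Theorem \ref{Main}.}
First let $\phi = \frac1m \log\|S\|$ and $\psi = \frac1{m'} \log\|S'\|$ be
algebraic. Put $u = \psi - \phi$ and $\phi_\tau = \phi + \tau u$. For integers
$0 \le j \le K$, the weight $\phi_{j/K}$ is algebraic: it comes from the forms
$S^{\otimes (K-j)m'} \otimes S'^{\otimes jm}$, of degree $Kmm'$. Applying
Proposition \ref{Key} to consecutive members of this chain and adding,
\begin{equation*}
\limsup_{n \to \infty} \big( L_n(\psi) - L_n(\phi) \big)
   \ \le \ \frac1K \sum_{j=0}^{K-1} \int_{\PP^N} u \, \omega_{\phi_{j/K}}^N \ .
\end{equation*}
As $K \to \infty$, the right side tends to
\begin{equation*}
\int_0^1 \Big( \int_{\PP^N} u \,
   \big( \tau \omega_\psi + (1-\tau) \omega_\phi \big)^N \Big) d\tau
   \ = \ R(\psi) - R(\phi) \ ,
\end{equation*}
by Lemma \ref{Energy} and the identity
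$\binom{N}{a} \int_0^1 \tau^a (1-\tau)^{N-a} d\tau = \frac{1}{N+1}$.
Interchanging $\phi$ and $\psi$ gives the opposite bound for the lower limit.
Thus, for algebraic weights,
\begin{equation} \label{Algebraic}
\lim_{n \to \infty} \big( L_n(\psi) - L_n(\phi) \big)
   \ = \ R(\psi) - R(\phi) \ .
\end{equation}

Next we attach a weight to $E$. Let $\cF$ be the set of nonzero forms $F$ of
positive degree with $|F(1,z)| \le 1$ on $E$, and put
\begin{equation*}
\Phi \ = \ \sup_{F \in \cF} \frac{\log|F|}{\deg F} \ .
\end{equation*}
Then $\Phi$ is lower semicontinuous and $\Phi(1,z) = G(z,E)$. For large $\rho$
the forms $Z_k/\rho$ lie in $\cF$, which bounds $\Phi - \log\|Z\|$ from below.
The growth of $G^*(z,E)$ gives a constant $B$ with
$|F| \le (B\|Z\|)^{\deg F}$ for all $F \in \cF$, first where $Z_0 \ne 0$ and
then everywhere by continuity. So $\Phi$ is a weight. Its upper semicontinuous
regularization $\Phi^*$ is a psh weight, equal to $\Phi$ almost everywhere,
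and $\Phi^*(1,z) = G^*(z,E)$. By uniqueness of psh extensions,
$g_k(z,E) = \Phi^* - \log|Z_k|$. Since $R_0(\Phi^*) = 0$ by (b),
\begin{equation} \label{RPhi}
R(\Phi^*) \ = \ \frac{N}{N+1} \, \tV(E) \ .
\end{equation}
By the definition of $\Phi$, every form $P$ of degree $n$ satisfies
$|P|_\Phi \le \max_{z \in E} |P(1,z)|$. Applied to each argument of $Q_n$ in
turn, this gives $W_n(\Phi) \le d_n(E)^{T_n}$. The reverse inequality holds
because $\Phi(1,z) \le 0$ on $E$. Hence
\begin{equation} \label{LPhi}
L_n(\Phi) \ = \ -\frac{N}{N+1} \, \log d_n(E) \ .
\end{equation}

We now approximate $\Phi$ from below. Choose a sequence $F_1, F_2, \ldots$ in
$\cF$ which begins with $Z_0/\rho, \ldots, Z_N/\rho$ and is dense among the
members of $\cF$ of each degree. Let $m_i = \deg F_i$ and
$\nu_j = j! \, m_1 \cdots m_j$. For $j > N$ the weight
\begin{equation*}
\phi_j \ = \ \frac{1}{2\nu_j} \log \sum_{i=1}^j 2^{-i} |F_i|^{2\nu_j/m_i}
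\end{equation*}
is algebraic. On a probability space, $L^p$ norms increase with $p$ to the
$L^\infty$ norm, so the $\phi_j$ increase pointwise to $\Phi$. By (a) and
Lemma \ref{Energy},
\begin{equation*}
\varepsilon_j := \int_{\PP^N} (\Phi^* - \phi_j) \, \omega_{\phi_j}^N \ \to \ 0
\qquad \text{and} \qquad R(\phi_j) \ \to \ R(\Phi^*) \ .
\end{equation*}
The difference $L_n(\Phi) - L_n(\phi_j)$ is nonnegative, and by Proposition
\ref{Key} its upper limit as $n \to \infty$ is at most $\varepsilon_j$. Apply
(\ref{Algebraic}) to $\phi_j$ and $\theta = \log\|Z\|$, and then let
$j \to \infty$. This yields
\begin{equation} \label{Envelope}
\lim_{n \to \infty} \big( L_n(\Phi) - L_n(\theta) \big)
   \ = \ R(\Phi^*) - R(\theta) \ .
\end{equation}
In view of (\ref{RPhi}) and (\ref{LPhi}), this says that
\begin{equation} \label{Final}
-\log d_n(E) - \tV(E)
   \ = \ \frac{N+1}{N} \big( L_n(\theta) - R(\theta) \big) + o(1) \ .
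\end{equation}

The first term on the right does not depend on $E$, so we may evaluate its
limit using the closed unit polydisc $D$. The polynomial $Q_n$ is a sum of $q!$
distinct monomials with coefficients $\pm 1$. By Cauchy's estimate and the
triangle inequality, $1 \le d_n(D)^{T_n} \le q!$, and so $d_n(D) \to 1$. Also
$G^*(z,D) = \log^+ \max_i |z_i|$. For $k < N$, the restriction of $g_k(z,D)$ to
$U_k$ is therefore the Green's function of the unit polydisc in $\CC^{N-k}$,
while $g_N(z,D) = 0$ at the point $U_N$. Thus $\tV(D) = 0$ by (b).

Taking $E = D$ in (\ref{Final}) shows that $L_n(\theta) \to R(\theta)$. For
general $E$, (\ref{Final}) now reads $-\log d_n(E) \to \tV(E)$.
\hfill $\Box$

\vskip .1 in
\noindent{\bf Generalizations.}
The same proof allows an external field. Let $w$ be any bounded real function
on $E$, and define $\Phi_w$ as we defined $\Phi$, but using the forms with
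$|F(1,z)| \le e^{w(z) \deg F}$ on $E$. Then $\Phi_w$ is a weight, since it
differs from $\Phi$ by at most $\sup |w|$. The arguments for (\ref{LPhi}) and
(\ref{Envelope}) apply to it, and together with $L_n(\theta) \to R(\theta)$
they give
\begin{equation*}
\lim_{n \to \infty} \frac{1}{nq} \log \sup_{y \in E^q}
   \Big( |Q_n(y)| \prod_{i=1}^q e^{-n w(y_i)} \Big) \ = \ -R(\Phi_w^*) \ .
\end{equation*}
For continuous $w$ this is the weighted formula of Berman and Boucksom
(\cite{BB}, Corollary A; see also \cite{Le}). It differs from the unweighted
one only in that the term $R_0(\Phi_w^*)$ need not vanish.

\end{document}
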